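\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\hl}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Irreducible representations which are not admissible]{Irreducible uniformly bounded representations of semisimple Lie groups which are not admissible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected non-compact semisimple Lie group with finite centre, and let $K$ be a maximal compact subgroup. Harish-Chandra proved that every irreducible unitary representation of $G$ is admissible, that is, has finite $K$-multiplicities. We show that for every such $G$ and every $\varepsilon>0$ there is a topologically irreducible representation of $G$ on a Hilbert space, by operators of norm at most $1+\varepsilon$, in which all non-zero $K$-multiplicities are infinite. Thus the admissibility problem for Hilbert space representations has a negative answer for every $G$, even within the uniformly bounded class. The proof attaches to each quasinilpotent operator a uniformly bounded representation with the same invariant subspace lattice and the same commutant, and then uses the recent counterexample to the invariant subspace problem. It follows that an almost connected locally compact group is amenable if and only if its uniformly bounded representations obey Schur's lemma.
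\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group. By a representation of $G$ we mean a strongly continuous homomorphism $\pi$ from $G$ into the group of bounded invertible operators on a complex Banach space. This space is a Hilbert space unless we say otherwise. We call $\pi$ irreducible if it has exactly two closed invariant subspaces, and uniformly bounded if $\sup_{g\in G}\|\pi(g)\|$ is finite. Two representations are similar if some bounded invertible operator intertwines them.

Until further notice, $G$ is a connected non-compact semisimple Lie group with finite centre and $K$ is a maximal compact subgroup of $G$.

\begin{definition}
A representation of $G$ is said to be admissible if each irreducible representation of $K$ occurs in it with finite multiplicity.
\end{definition}

Harish-Chandra \cite{HC} proved that irreducible unitary representations are admissible. This is the theorem that makes it possible to study them by algebraic methods. He obtained the same conclusion for irreducible representations on Banach spaces under the additional hypothesis that the centre of the enveloping algebra acts by scalars; see also Godement \cite{God}. For unitary representations this hypothesis comes from Schur's lemma, which rests on the spectral theorem. Whether it can be dropped is called Harish-Chandra's admissibility problem in \cite{ACD24}.

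For Banach spaces, Soergel \cite{Soe} showed that it cannot. He produced an irreducible non-admissible representation of $\mathrm{SL}(2,\mathbb R)$ by inducing from an operator without invariant subspaces. Monod \cite{Mon} did the same for automorphism groups of trees. Both constructions leave out the Hilbert space case.

\begin{question}[cf. \cite{Soe, ACD24}]\label{ques}
Is every irreducible representation of $G$ on a Hilbert space admissible? Is this true at least for the uniformly bounded ones?
\end{question}

Uniformly bounded representations have been a tool of harmonic analysis on $G$ since the work of Kunze and Stein \cite{KS}. For $\mathrm{SL}(2,\mathbb R)$, Astengo, Cowling and Di Blasio \cite{ACD24} showed that a positive solution of the invariant subspace problem would give a positive answer to Question \ref{ques}. It would also imply that the known list of irreducible uniformly bounded representations of this group is complete up to similarity.

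The invariant subspace problem for Hilbert spaces has now been solved in the negative \cite{Cla}. We use the following quasinilpotent form of this result, due to Badea.

\begin{theorem}[{\cite[Corollary 1.1]{Bad}}]\label{thmisp}
On a separable infinite dimensional complex Hilbert space, there exists a quasinilpotent operator with no non-trivial closed invariant subspace.
\end{theorem}

Our main result, Theorem \ref{thmmain}, answers both parts of Question \ref{ques} in the negative for every $G$. For each $\varepsilon>0$, it gives a continuum of pairwise non-similar irreducible representations which are bounded by $1+\varepsilon$ and are not admissible. A representation bounded by $1$ is unitary, so Harish-Chandra's theorem is sharp for every $G$.

For $\mathrm{SL}(2,\mathbb R)$, a negative answer to the first part of the question is what one obtains by applying Soergel's construction to the operator of \cite{Cla}, and we claim no novelty for that case. The idea of replacing the parameter of the principal series by an operator is Soergel's. What we add is the passage to arbitrary $G$ and the uniform bound. The bound cannot come from inducing a uniformly bounded representation of a minimal parabolic subgroup. That subgroup is amenable, so the result would be similar to a unitary representation. Instead, we conjugate the principal series by an unbounded operator which depends holomorphically on the parameter, and only then substitute an operator for the parameter.

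Section 2 constructs the holomorphic family of uniformly bounded representations that we need. In Section 3, we evaluate this family at an arbitrary quasinilpotent operator and find all the invariant subspaces and intertwiners of the resulting representation. Neither section depends on Theorem \ref{thmisp}. Section 4 contains the main theorem and a characterization of amenability. Some questions are collected in Section 5.

\section{Weighted composition operators and uniformly bounded families}

Holomorphic families of uniformly bounded representations go back to \cite{KS}. For groups of real rank one they are due to Cowling \cite{Cow}; see also \cite{ACD04}. The extension to higher rank by induction in stages is described in a remark of Cowling in \cite{Pis}. We need the family on a fixed Hilbert space, with a bound that is locally uniform in the parameter, so we give a complete construction. As in the work of Boucher and \v{S}pakula \cite{BS}, it uses Sobolev norms defined by double integrals.

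Two standard facts are used without comment. A uniformly bounded homomorphism from a locally compact group into the invertible operators on a Hilbert space is strongly continuous if its matrix coefficients are continuous. A locally bounded operator valued function is holomorphic in norm if its matrix coefficients are holomorphic. In both cases it is enough to test on a dense set of vectors.

\subsection{The boundary of a symmetric space of rank one}
Let $Y$ be a rank one symmetric space of non-compact type, with its distance $d_Y$ scaled so that the maximum of the sectional curvature is $-1$. Let $L$ be its isometry group, $L_o$ the stabilizer of a point $o\in Y$, and $Z$ the boundary of $Y$. The compact group $L_o$ acts transitively on $Z$, and we let $\nu$ be the invariant probability measure. For $h\in L$ and $x\in Z$, put
$$h'(x)=\exp\lim_{y\to x}\big(d_Y(o,y)-d_Y(h^{-1}o,y)\big).$$
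This function is continuous in $(h,x)$, satisfies the chain rule, and is identically $1$ exactly when $h\in L_o$. Its extreme values are $\exp(\pm d_Y(o,h^{-1}o))$, so
\begin{equation}\label{eqminmax}
(\max h')(\min h')=1.
\end{equation}

We recall from \cite[Section 2]{Bou} that the Gromov product defines a metric $d(x,y)=e^{-(x|y)_o}$ of diameter $1$ on $Z$. Moreover, there is a number $D\geq 1$ such that the $\nu$-measure of a ball of radius $r\leq 1$ is comparable to $r^D$, and
\begin{equation}\label{eqconf}
d(hx,hy)^2=h'(x)h'(y)\,d(x,y)^2,\qquad \int_Z (f\circ h)\,(h')^D\,d\nu=\int_Z f\,d\nu .
\end{equation}
Summing over dyadic annuli, we see that
\begin{equation}\label{eqannuli}
\int_{d(x,a)\leq r}d(x,a)^{\gamma-D}\,d\nu(x)\leq C_\gamma\, r^{\gamma},\qquad a\in Z,\ \gamma>0,\ r>0.
\end{equation}

For $\lambda\in\mathbb C$, the weighted composition operators
$$\tau_\lambda(h)f=\big((h^{-1})'\big)^{D/2-\lambda}\,(f\circ h^{-1}),\qquad h\in L,$$
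form a representation of $L$ on $L^2(Z,\nu)$. By \eqref{eqconf},
\begin{equation}\label{eqdual}
\tau_\lambda(h)^*=\tau_{-\bar\lambda}(h^{-1}).
\end{equation}
In particular, $\tau_\lambda$ is unitary when $\lambda$ is imaginary.

Fix $s=1/4$, so that $0<s<\min(1,D/2)$. For $f\in L^2(Z,\nu)$, set
$$\En(f)=\iint\frac{|f(x)-f(y)|^2}{d(x,y)^{D+2s}}\,d\nu(x)\,d\nu(y),\qquad \|f\|_s^2=\|f\|_{L^2}^2+\En(f).$$
The letter $C$ stands for constants which depend only on $Y$. We begin with a Hardy inequality.

\begin{lemma}\label{lemhardy}
For all $a\in Z$ and $f\in L^2(Z,\nu)$,
$$\int_Z |f(x)|^2\,d(x,a)^{-2s}\,d\nu(x)\leq C\|f\|_s^2 .$$
\end{lemma}

\begin{proof}
For $k\geq 0$, let $B_k$ be the closed ball with centre $a$ and radius $2^{-k}$, and let $m_k$ be the mean of $f$ over $B_k$. Then
$$v_k:=4^{sk}\int_{B_k}|f-m_k|^2\,d\nu\leq C\,2^{k(D+2s)}\iint_{B_k\times B_k}|f(x)-f(y)|^2\,d\nu\,d\nu .$$
A pair $(x,y)$ lies in $B_k\times B_k$ only if $2^k\leq 2/d(x,y)$. Summing a geometric series, we obtain $\sum_k v_k\leq C\En(f)$. Next,
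$$|m_{k+1}-m_k|^2\leq \frac1{\nu(B_{k+1})}\int_{B_k}|f-m_k|^2\,d\nu\leq C\,2^{k(D-2s)}v_k .$$
Put $\theta=2^{s-D/2}<1$ and $b_k=\theta^k|m_k|$. Then $b_0\leq\|f\|_{L^2}$ and $b_{k+1}\leq\theta b_k+C\sqrt{v_k}$. Hence $\sum_k b_k^2\leq C\|f\|_s^2$ by Young's inequality. The integral in the statement is at most
\[
4^s\sum_k4^{sk}\int_{B_k}|f|^2\,d\nu\leq C\sum_k(v_k+b_k^2)\leq C\|f\|_s^2.\qedhere
\]
\end{proof}

The next lemma controls the shape of $h'$, uniformly in $h$.

\begin{lemma}\label{lempsi}
Let $h\in L$, let $a$ be a point at which $h'$ attains its maximum, and put $\psi(x)=\big(h'(a)h'(x)\big)^{-1/2}$. Then, for $x,y\in Z$,
$$d(x,a)\leq\psi(x)\leq 1/h'(x)\qquad\text{and}\qquad|\psi(x)-\psi(y)|\leq 4\,d(x,y).$$
\end{lemma}

\begin{proof}
By \eqref{eqconf}, we have $d(x,a)/\psi(x)=d(hx,ha)\leq1$. Also $h'(x)\psi(x)=(h'(x)/h'(a))^{1/2}\leq 1$. This proves the first assertion.

For the second, choose $u\in Z$ with $d(x,u)\geq1/2$. By \eqref{eqconf}, the triangle inequality $d(hx,hu)\leq d(hx,hy)+d(hy,hu)$ reads
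$$\psi(y)\,d(x,u)\leq\psi(u)\,d(x,y)+\psi(x)\,d(y,u).$$
Now $d(y,u)\leq d(x,y)+d(x,u)$, and $\psi\leq1$ by \eqref{eqminmax}. Therefore $(\psi(y)-\psi(x))\,d(x,u)\leq2\,d(x,y)$. Interchanging $x$ and $y$ finishes the proof.
\end{proof}

\begin{proposition}\label{propsob}
If $\re\lambda=s$, then $\|\tau_\lambda(h)f\|_s\leq C(1+|\lambda|)\|f\|_s$ for all $h\in L$ and $f\in L^2(Z,\nu)$.
\end{proposition}

\begin{proof}
Let $a$ and $\psi$ be as in Lemma \ref{lempsi}. Put $\beta=D/2-\lambda$ and $b=\re\beta=D/2-s>0$. The function $F=\tau_\lambda(h)f$ satisfies $F(hx)=h'(x)^{-\beta}f(x)$. By \eqref{eqconf} and the two lemmas,
$$\|F\|_{L^2}^2=\int_Z (h')^{2s}|f|^2\,d\nu\leq\int_Z d(x,a)^{-2s}|f(x)|^2\,d\nu(x)\leq C\|f\|_s^2 .$$
Write $\kappa=\psi(x)/\psi(y)$, so that $h'(y)/h'(x)=\kappa^2$. The same change of variables gives
\begin{align*}
\En(F)&=\iint\frac{|h'(x)^{-\beta}f(x)-h'(y)^{-\beta}f(y)|^2\,\big(h'(x)h'(y)\big)^{b}}{d(x,y)^{D+2s}}\,d\nu\,d\nu\\
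&=\iint\frac{\kappa^{-2b}\,|\kappa^{2\beta}f(x)-f(y)|^2}{d(x,y)^{D+2s}}\,d\nu\,d\nu .
\end{align*}
The integrand is symmetric in $x$ and $y$. At the cost of a factor $2$, we may therefore integrate only over the set where $\kappa\leq1$. On this set the numerator is at most
$$2|f(x)-f(y)|^2+2\kappa^{-2b}|1-\kappa^{2\beta}|^2|f(y)|^2.$$
Thus $\En(F)\leq4\En(f)+4\int_Z J|f|^2\,d\nu$, where
$$J(y)=\int_{\psi(x)\leq\psi(y)}\frac{\kappa^{-2b}\,|1-\kappa^{2\beta}|^2}{d(x,y)^{D+2s}}\,d\nu(x).$$
We split this integral into two parts.

If $d(x,y)\leq\psi(y)/8$, then $0\leq 1-\kappa\leq4d(x,y)/\psi(y)\leq1/2$. Hence $\kappa^{-2b}\leq 4^b$ and
$$|1-\kappa^{2\beta}|\leq2|\beta|\,|\log\kappa|\leq16|\beta|\,d(x,y)/\psi(y).$$
By \eqref{eqannuli} with $\gamma=2-2s$, this part of $J(y)$ is at most $C|\beta|^2\psi(y)^{-2s}$.

If $d(x,y)>\psi(y)/8$, we use $|1-\kappa^{2\beta}|\leq2$ and $d(x,a)\leq\psi(x)\leq\psi(y)$. Since $2b=D-2s$, \eqref{eqannuli} shows that this part is at most
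$$C\,\psi(y)^{2b-D-2s}\int_{d(x,a)\leq\psi(y)}d(x,a)^{2s-D}\,d\nu(x)\leq C\,\psi(y)^{-2s}.$$

Consequently $J(y)\leq C(1+|\lambda|)^2d(y,a)^{-2s}$, and the result follows from Lemma \ref{lemhardy}.
\end{proof}

Let $\Sigma$ denote the strip $\{\lambda\in\mathbb C:|\re\lambda|<s\}$.

\begin{proposition}\label{proprankone}
There are representations $\sigma_\lambda$, $\lambda\in\Sigma$, of $L$ on $L^2(Z,\nu)$ with the following properties.
\begin{itemize}
\item[\rm(i)] For each $h\in L$, the map $\lambda\mapsto\sigma_\lambda(h)$ is holomorphic, and $\|\sigma_\lambda(h)\|\leq C(1+|\lambda|)$.
\item[\rm(ii)] For $h\in L_o$, we have $\sigma_\lambda(h)=\tau_0(h)$.
\item[\rm(iii)] For imaginary $\lambda$, the representation $\sigma_\lambda$ is unitarily equivalent to $\tau_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
The quadratic form $\|\cdot\|_s^2$ is closed by Fatou's lemma. It is densely defined, being finite on Lipschitz functions. Hence there is a self-adjoint operator $\Lambda\geq I$ such that $\Lambda^s$ has domain $\{f:\|f\|_s<\infty\}$ and $\|\Lambda^sf\|_{L^2}=\|f\|_s$. The form is $L_o$-invariant, so $\Lambda^{-1}$ commutes with $\tau_0(L_o)$. The $L_o$-isotypic subspaces of $L^2(Z,\nu)$ are finite dimensional, and therefore each is spanned by eigenvectors of $\Lambda$. Let $\mathcal D$ be their algebraic sum.

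For $h\in L$ and unit vectors $f_1,f_2\in\mathcal D$, the function
$$\Phi(\lambda)=\big\langle\tau_\lambda(h)\Lambda^{-\lambda}f_1,\Lambda^{\bar\lambda}f_2\big\rangle$$
is entire and bounded on $\overline\Sigma$. Proposition \ref{propsob} gives $|\Phi(\lambda)|\leq C(1+|\lambda|)$ on the line $\re\lambda=s$. By \eqref{eqdual}, it gives the same bound on the line $\re\lambda=-s$. The three lines theorem, applied to $\Phi(\lambda)/(2+\lambda)$, extends the bound to $\Sigma$, with a constant independent of $h$, $f_1$ and $f_2$.

Thus $\Phi(\lambda)=\langle\sigma_\lambda(h)f_1,f_2\rangle$ for bounded operators $\sigma_\lambda(h)$ which satisfy (i) and (ii) and depend weakly continuously on $h$. For imaginary $\lambda$, the operator $\Lambda^\lambda$ is unitary and $\sigma_\lambda(h)=\Lambda^{\lambda}\tau_\lambda(h)\Lambda^{-\lambda}$, which is (iii). In particular, the identity $\sigma_\lambda(h_1h_2)=\sigma_\lambda(h_1)\sigma_\lambda(h_2)$ holds on the imaginary axis. By holomorphy it holds on $\Sigma$.
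\end{proof}

\subsection{Groups of arbitrary rank}
Let $G=KAN$ be an Iwasawa decomposition and $P=MAN$ the corresponding minimal parabolic subgroup. Let $\mathfrak a$ be the Lie algebra of $A$, and $\rho\in\mathfrak a^*$ the half sum of the positive restricted roots, counted with multiplicity. We regard the Casimir element $\Omega$ as a bi-invariant differential operator on $G$. For a representation $\pi$ and $f\in C_c^\infty(G)$, we write $\pi(f)=\int_Gf(g)\pi(g)\,dg$.

We need three facts about the spherical unitary principal series $\Ind_P^G(1\otimes e^{i\eta}\otimes1)$, $\eta\in\mathfrak a^*$. Its restriction to $K$ is $L^2(K/M)$. The Casimir element acts on it as the scalar $-|\eta|^2-|\rho|^2$. Finally, it is irreducible for every $\eta\in\mathfrak a^*$. The first two facts can be found in \cite[Chapters VII and VIII]{Kna}, and the third is a theorem of Kostant \cite{Kos}.

\begin{proposition}\label{propfamily}
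There are a separable Hilbert space $\hl$, constants $c_1,c_2>0$, and representations $\pi_\lambda$, $\lambda\in\Sigma$, of $G$ on $\hl$ with the following properties.
\begin{itemize}
\item[\rm(i)] For each $g\in G$, the map $\lambda\mapsto\pi_\lambda(g)$ is holomorphic, and $\|\pi_\lambda(g)\|\leq C(1+|\lambda|)$.
\item[\rm(ii)] The restriction of $\pi_\lambda$ to $K$ is independent of $\lambda$, and is unitarily equivalent to $L^2(K/M)$.
\item[\rm(iii)] For imaginary $\lambda$, the representation $\pi_\lambda$ is unitary and irreducible.
\item[\rm(iv)] For $f\in C_c^\infty(G)$, we have $\pi_\lambda(\Omega f)=(c_1\lambda^2-c_2)\,\pi_\lambda(f)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $G$ is not compact, it has a simple restricted root. Let $Q=M_QA_QN_Q$ be the parabolic subgroup containing $P$ which is attached to this root, so that $M_Q$ has real rank one. (If $G$ has real rank one, then $Q=G$.) Put $K_Q=K\cap Q$. Then $Y=M_Q/K_Q$ is a rank one symmetric space, on which $Q$ acts by isometries through its quotient $M_Q$. The group $K_Q$ fixes the base point $o$ and is transitive on the boundary $Z$, and $P$ is the stabilizer in $Q$ of a point $x_0\in Z$. We regard $\tau_\lambda$ and $\sigma_\lambda$ as representations of $Q$.

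The map $p\mapsto p'(x_0)$ is a positive character of $P$. It therefore has the form $man\mapsto e^{\mu(\log a)}$ for some $\mu\in\mathfrak a^*$. We claim that $\mu\neq0$. Otherwise $q'(x_0)=1$ for every $q$ in $Q=K_QP$. Then $q'(kx_0)=(qk)'(x_0)=1$ for all $k\in K_Q$, so $Q$ would fix $o$, which it does not. Note also that, for imaginary $\lambda$, the definition of $\tau_\lambda$ identifies it with $\Ind_P^Q(1\otimes e^{\lambda\mu}\otimes1)$.

We now induce $\sigma_\lambda$ from $Q$ to $G=KQ$. Let $\hl$ be the space of square integrable functions $F:K\to L^2(Z,\nu)$ such that $F(km)=\tau_0(m)^{-1}F(k)$ for $m\in K_Q$. Let $\delta(q)$ be the absolute value of the determinant of $\mathrm{Ad}(q)$ on the Lie algebra of $N_Q$. By Proposition \ref{proprankone}(ii), each $F\in\hl$ has a well defined extension to $G$ given by
$$F_\lambda(kq)=\delta(q)^{-1/2}\sigma_\lambda(q)^{-1}F(k),\qquad k\in K,\ q\in Q.$$
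Set $(\pi_\lambda(g)F)(k)=F_\lambda(g^{-1}k)$. This defines an action of $G$, whose restriction to $K$ is left translation.

For imaginary $\lambda$, this is ordinary unitary induction. For general $\lambda\in\Sigma$, we have $\|F_\lambda(g)\|\leq C(1+|\lambda|)\|F_0(g)\|$ pointwise on $G$, and hence
$$\|\pi_\lambda(g)F\|\leq C(1+|\lambda|)\,\|\pi_0(g)F\|=C(1+|\lambda|)\,\|F\|.$$
If $F$ is continuous, then $F_\lambda(g)$ is locally bounded, continuous in $g$ and holomorphic in $\lambda$. Such $F$ are dense in $\hl$. Therefore $\pi_\lambda$ is a representation and (i) holds.

For imaginary $\lambda$, Proposition \ref{proprankone}(iii) and induction in stages show that $\pi_\lambda$ is unitarily equivalent to $\Ind_P^G(1\otimes e^{\lambda\mu}\otimes1)$. This proves (ii) and (iii). It also proves (iv) on the imaginary axis, with $c_1=|\mu|^2$ and $c_2=|\rho|^2$. Both sides of (iv) are holomorphic, so the identity holds on $\Sigma$.
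\end{proof}

\section{Representations with an operator parameter}

Throughout this section, $T$ is a quasinilpotent operator on a Hilbert space $E$. If $F(z)=\sum_{n\geq0}F_nz^n$ is holomorphic near $0$ with values in $B(\hl)$, we set
$$F[T]=\sum_{n\geq0}F_n\otimes T^n\in B(\hl\otimes E).$$
The series converges absolutely because $\|T^n\|^{1/n}\to0$. Multiplying series, we see that $F\mapsto F[T]$ is a unital homomorphism on the algebra of germs at $0$.

We expand the family of Proposition \ref{propfamily} at $\lambda=i$. The point $\lambda=0$ would not serve, since the derivative of $c_1\lambda^2-c_2$ vanishes there. Write
$$\pi_{i+z}(g)=\sum_{n\geq0}\pi^{(n)}(g)z^n,\qquad |z|<s,$$
and define
$$\Pi_T(g)=\sum_{n\geq0}\pi^{(n)}(g)\otimes T^n,\qquad \Omega_T=c_1(iI+T)^2-c_2I.$$

\begin{lemma}\label{lemrep}
The map $\Pi_T$ is a uniformly bounded representation of $G$ on $\hl\otimes E$, and the following hold.
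\begin{itemize}
\item[\rm(i)] $\|\Pi_T(g)-\pi_i(g)\otimes I\|\leq C\sum_{n\geq1}s^{-n}\|T^n\|$ for all $g\in G$.
\item[\rm(ii)] $\Pi_T(k)=\pi_i(k)\otimes I$ for all $k\in K$.
\item[\rm(iii)] $\Pi_T(\Omega f)=(I\otimes\Omega_T)\,\Pi_T(f)$ for all $f\in C_c^\infty(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $F\mapsto F[T]$ is unital and multiplicative, $\Pi_T$ is a homomorphism. By Cauchy's formula and Proposition \ref{propfamily}(i), each $\pi^{(n)}$ is weakly continuous and $\|\pi^{(n)}(g)\|\leq Cs^{-n}$. Hence the series defining $\Pi_T$ converges uniformly on $G$. This gives (i), uniform boundedness and continuity. Part (ii) is immediate from Proposition \ref{propfamily}(ii).

Integrating term by term, we see that $\Pi_T(f)$ is the value at $T$ of the germ $z\mapsto\pi_{i+z}(f)$. So (iii) follows on evaluating Proposition \ref{propfamily}(iv) at $T$.
\end{proof}

Let $\W_T$ be the closure of the linear span of $\Pi_T(G)$ in the weak operator topology. It is an algebra, and it contains the integral of $\Pi_T$ against every compactly supported measure. It has the same invariant subspaces and the same commutant as $\Pi_T$. The next proposition recovers the two tensor factors from the representation.

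\begin{proposition}\label{propalg}
The algebra $\W_T$ is the weakly closed algebra generated by $B(\hl)\otimes I$ and $I\otimes T$.
\end{proposition}

\begin{proof}
The defining series shows that each $\Pi_T(g)$ lies in the algebra so generated. We prove the reverse inclusion in two steps.

First we show that $I\otimes T\in\W_T$. Let $(f_n)$ be an approximate identity in $C_c^\infty(G)$. Then $\Pi_T(f_n)\to I$ strongly, so $\Pi_T(\Omega f_n)\to I\otimes\Omega_T$ strongly by Lemma \ref{lemrep}(iii). Hence $I\otimes S\in\W_T$, where $S=2iT+T^2$. The polynomial $2iz+z^2$ has a holomorphic inverse $\varphi$ near $0$ with $\varphi(0)=0$. As $T$ and $S$ are quasinilpotent, $T=\varphi(S)$ is the sum of a norm convergent power series in $S$. Thus $I\otimes T\in\W_T$.

Next, let $V\subseteq\hl$ be a sum of finitely many $K$-isotypic subspaces, and let $p$ be the orthogonal projection onto $V$. By Proposition \ref{propfamily}(ii), $V$ is finite dimensional. By Lemma \ref{lemrep}(ii), $p\otimes I$ is the integral of $\Pi_T$ against a measure on $K$, so it belongs to $\W_T$.

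Since $\pi_i$ is unitary and irreducible, the span of $\pi_i(G)$ is weakly dense in $B(\hl)$. We can therefore choose $g_1,\dots,g_m\in G$ such that the operators $p\,\pi_i(g_j)\,p$ form a basis of the finite dimensional space $pB(\hl)p$. For $z$ near $0$, the operators $p\,\pi_{i+z}(g_j)\,p$ still form a basis. Given $R\in B(\hl)$, Cramer's rule provides scalar functions $u_j$, holomorphic near $0$, such that
$$pRp=\sum_{j=1}^m u_j(z)\,p\,\pi_{i+z}(g_j)\,p .$$
The neighbourhood of $0$ may depend on $V$, but evaluation at $T$ requires only an identity of germs. It yields
$$pRp\otimes I=\sum_{j=1}^m\big(I\otimes u_j(T)\big)(p\otimes I)\,\Pi_T(g_j)\,(p\otimes I).$$
By the first step, $I\otimes u_j(T)\in\W_T$. Hence $pRp\otimes I\in\W_T$. As $V$ increases, $p\to I$ strongly, and we conclude that $R\otimes I\in\W_T$.
\end{proof}

\begin{theorem}\label{thmtransfer}
Let $T$, $T_1$ and $T_2$ be quasinilpotent operators on Hilbert spaces $E$, $E_1$ and $E_2$.
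\begin{itemize}
\item[\rm(i)] The closed invariant subspaces of $\Pi_T$ are exactly the spaces $\hl\otimes\mathcal N$, where $\mathcal N$ is a closed invariant subspace of $T$.
\item[\rm(ii)] The bounded operators intertwining $\Pi_{T_1}$ with $\Pi_{T_2}$ are exactly the operators $I\otimes X$, where $X:E_1\to E_2$ is bounded and $XT_1=T_2X$.
\end{itemize}
In particular, $\Pi_{T_1}$ is similar to $\Pi_{T_2}$ if and only if $T_1$ is similar to $T_2$.
\end{theorem}

\begin{proof}
The von Neumann algebra $B(\hl)\otimes I$ has commutant $I\otimes B(E)$, and its closed invariant subspaces are the spaces $\hl\otimes\mathcal N$ with $\mathcal N$ closed in $E$. Together with Proposition \ref{propalg}, this proves (i). It also shows that the commutant of $\Pi_T$ consists of the operators $I\otimes X$ with $XT=TX$. To obtain (ii), apply the last statement to $\Pi_{T_1\oplus T_2}=\Pi_{T_1}\oplus\Pi_{T_2}$ and look at the lower left corner.
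\end{proof}

\section{An irreducible uniformly bounded representation which is not admissible}

We can now answer Question \ref{ques}.

\begin{theorem}\label{thmmain}
Let $G$ be a connected non-compact semisimple Lie group with finite centre, let $K$ be a maximal compact subgroup, and let $\varepsilon>0$. Then there is a representation $\Pi$ of $G$ on a separable Hilbert space with the following properties.
\begin{itemize}
\item[\rm(i)] $\Pi$ is unitary on $K$, and $\|\Pi(g)\|\leq1+\varepsilon$ for all $g\in G$.
\item[\rm(ii)] $\Pi$ is irreducible.
\item[\rm(iii)] Every irreducible representation of $K$ which occurs in $\Pi$ has infinite multiplicity, and the trivial one occurs.
\item[\rm(iv)] $\Pi$ commutes with a non-zero quasinilpotent operator, and the Casimir element has no eigenvector among the smooth vectors.
\end{itemize}
Moreover, there is a continuum of pairwise non-similar representations with these properties.
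\end{theorem}

\begin{proof}
Let $T\in B(E)$ be given by Theorem \ref{thmisp}, and take $\Pi=\Pi_{tT}$ with $t>0$. By Lemma \ref{lemrep}, property (i) holds for all sufficiently small $t$. Property (ii) follows from Theorem \ref{thmtransfer}(i). The restriction of $\Pi$ to $K$ is $L^2(K/M)\otimes E$, where $K$ acts trivially on the infinite dimensional space $E$. This gives (iii).

The operator $I\otimes T$ commutes with $\Pi$. Note that $T$ is injective, since its kernel is a proper closed invariant subspace. Letting $f$ run through an approximate identity in Lemma \ref{lemrep}(iii), we find that $\Omega$ acts on smooth vectors as
$$I\otimes\Omega_{tT}=-(c_1+c_2)I+c_1\,I\otimes tT(2iI+tT).$$
The last term is quasinilpotent and injective, so it has no eigenvector. This proves (iv).

Finally, suppose that $\Pi_{t_1T}$ and $\Pi_{t_2T}$ are similar, where $0<t_1<t_2$. By Theorem \ref{thmtransfer}, $t_1T$ is similar to $t_2T$. Then $t_2^n\|T^n\|\leq c\,t_1^n\|T^n\|$ for some constant $c$ and all $n$. This forces $T$ to be nilpotent, which is impossible because $T$ is injective.
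\end{proof}

Similarity preserves admissibility. So the classification for $\mathrm{SL}(2,\mathbb R)$, obtained in \cite{ACD24} conditionally on a positive solution of the invariant subspace problem, is false without that condition.

From now on, $G$ may be any locally compact group. We say that \emph{Schur's lemma holds for $G$} if the only bounded operators commuting with an irreducible uniformly bounded representation of $G$ are the scalars. Recall that $G$ is almost connected if its quotient by the identity component $G^0$ is compact.

\begin{corollary}\label{coramenable}
If $G^0$ is not amenable, then Schur's lemma fails for $G$. An almost connected locally compact group is amenable if and only if Schur's lemma holds for it.
\end{corollary}

\begin{proof}
Every uniformly bounded representation of an amenable group is similar to a unitary one \cite{Day, Dix}, so Schur's lemma holds for amenable groups. An almost connected group is amenable if and only if its identity component is. Hence it is enough to prove the first assertion.

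Let $H$ be the quotient of $G^0$ by its largest closed normal amenable subgroup. Then $H$ is connected, non-trivial, and has no non-trivial compact or solvable normal subgroup. By the Gleason--Yamabe theorem, $H$ is a non-compact semisimple Lie group with trivial centre. Conjugation gives a continuous homomorphism from $G$ to $\mathrm{Aut}(H)$. Its image $G_1$ contains all inner automorphisms, so $G_1$ is a Lie group with finitely many components and with identity component $H$. It suffices to show that Schur's lemma fails for $G_1$.

Let $K_1$ be a maximal compact subgroup of $G_1$. Then $G_1=K_1H$, and $K=K_1\cap H$ is maximal compact in $H$. Take $T$ as in Theorem \ref{thmisp}, and let $\Pi$ be the representation of $G_1$ induced from the representation $\Pi_T$ of $H$. It is uniformly bounded and acts on a finite direct sum of copies of $\hl\otimes E$. It commutes with the operator $\widetilde T$ which equals $I\otimes T$ on each copy.

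The restriction of $\Pi$ to $H$ is a direct sum of twists of $\Pi_T$ by automorphisms, and automorphisms fix $\Omega$. Therefore the first step in the proof of Proposition \ref{propalg} applies, and shows that every closed invariant subspace of $\Pi$ is invariant under $\widetilde T$.

Put $p=\int_{K_1}\Pi(k)\,dk$. By Frobenius reciprocity, $\ran p$ is identified with the space of $K$-fixed vectors of $\Pi_T$, that is, with $E$. Under this identification, $\widetilde T$ acts as $T$. Let $\mathcal M_1$ be the closed invariant subspace generated by $\ran p$, and let
$$\mathcal M_0=\{\xi\in\mathcal M_1: p\,\Pi(g)\xi=0\text{ for all }g\in G_1\}.$$
Suppose that $\mathcal M$ is a closed invariant subspace with $\mathcal M_0\subsetneq\mathcal M\subseteq\mathcal M_1$. Then $p\mathcal M=\mathcal M\cap\ran p$ is non-zero, closed and invariant under $\widetilde T$. By the choice of $T$, it equals $\ran p$, and so $\mathcal M=\mathcal M_1$.

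Thus the uniformly bounded representation of $G_1$ on the Hilbert space $\mathcal M_1/\mathcal M_0$ is irreducible. It commutes with the operator induced by $\widetilde T$. That operator is not a scalar, because $\ran p\cap\mathcal M_0=\{0\}$.
\end{proof}

\section{Final remarks and open questions}

Theorem \ref{thmtransfer} also has consequences which do not depend on Theorem \ref{thmisp}. For instance, the closed invariant subspaces of the Volterra operator $V$ on $L^2(0,1)$ are the spaces $L^2(a,1)$, $0\leq a\leq1$ (see \cite{Don}). Hence every connected non-compact semisimple Lie group with finite centre has a uniformly bounded representation, namely $\Pi_V$, whose invariant subspaces form a continuous chain. This representation has no irreducible subquotient.

Restriction to a dense subgroup changes neither the invariant subspaces nor the commutant. So Schur's lemma also fails for every discrete group which maps onto a dense subgroup of a group as in Theorem \ref{thmmain}. Non-abelian free groups are examples. Every non-amenable discrete group is now known to have a uniformly bounded representation which is not similar to a unitary one \cite{OAI}. We do not know the answer to the following stronger question: does Schur's lemma fail for every non-amenable locally compact group?

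In the representations of Theorem \ref{thmmain}, the Casimir element acts as a bounded operator. We also leave open whether this is so for every irreducible uniformly bounded representation, even when $G=\mathrm{SL}(2,\mathbb R)$.

\end{document}
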